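\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}
\title{A SHORT PROOF OF KUBLANOVSKY'S THEOREM\\ ON REES--SUSHKEVICH VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kublanovsky characterized the Rees--Sushkevich varieties by a list of forbidden finite semigroups. We give a short, self-contained proof of his theorem. The proof uses only words, divisibility and idempotents, and needs no structure theory of semigroups.
\end{abstract}

\section{Introduction}

Completely 0-simple semigroups, whose structure was found by Sushkevich \cite{Sushkevich} and Rees \cite{Rees}, are the non-null principal factors of periodic semigroups. Those whose subgroups have exponent dividing $n$ satisfy the identities
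\begin{align}
& x^{2}=x^{n+2},\label{e1}\\
& xyx=(xy)^{n+1}x,\label{e2}\\
& (xhz)^nxyz=xyz(xhz)^n.\label{e3}
\end{align}
For the role of these identities as a basis of the variety generated by such semigroups, see \cite{Hall,Kub}. We take the following definition from \cite{Kub}.

\begin{definition}
A Rees--Sushkevich variety is a variety of semigroups in which \eqref{e1}, \eqref{e2} and \eqref{e3} hold for some $n\ge1$.
\end{definition}

Murskii \cite{Murskii} showed that no algorithm decides whether a semigroup identity follows from finitely many given ones. Nevertheless, Kublanovsky \cite{Kub} found an effective test for being a Rees--Sushkevich variety. It involves the following finite semigroups, which he calls \emph{indicator Burnside semigroups}.

\begin{enumerate}
\item $A=\langle x,y \mid x=x^{2};\ y^{2}=0;\ xy=yx\rangle$.
\item $B=\langle x,y \mid x^{2}=y^{2}=0;\ xyx=yxy\rangle$.
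\item $C_\lambda=\langle x,y \mid x^{2}=x^{3};\ xy=y;\ yx^{2}=y^{2}=0\rangle$.
\item $C_\rho$, the left-right dual of $C_\lambda$.
\item $N_3=\langle x \mid x^{3}=0\rangle$.
\item $D=\langle x,y \mid x^{2}=yxy=0;\ y=y^2\rangle$.
\item $K_m=\langle x,y \mid x^{2}=yxy=0$; $y^{2}=y^{m+2}$; $xy^{q}x=0$ $(2\le q\le m)$; $xyx=xy^{m+1}x\rangle$, for all $m\ge1$.
\item $F_\lambda=\langle x,y \mid xy=xyx=xy^{2}$; $yx=yxy=yx^{2}$; $x^{2}=x^{2}y=x^{3}$; $y^{2}=y^{2}x=y^{3}\rangle$.
\item $F_\rho$, the dual of $F_\lambda$.
\item $W_\lambda=\langle a,x,y \mid a^{2}=x^{2}=y^{2}=xy=yx=0$; $ax=axax$; $ay=ayay$; $xa=xaxa$; $ya=yaya$; $xay=xax$; $yax=yay\rangle$.
\item $W_\rho$, the dual of $W_\lambda$.
\item $L_2^1$, the left zero semigroup $\{x,y\}$ with an identity element $a$ adjoined.
\item $R_2^1$, the dual of $L_2^1$.
\end{enumerate}

\begin{theoremone}[Kublanovsky \cite{Kub}]
The Rees--Sushkevich varieties are exactly the semigroup varieties that contain no semigroup from the list 1--13.
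\end{theoremone}

The only earlier proof known to us is the original one. It rests on Lemmas 1--15 of \cite{Kub}, several of which are long case analyses. It also calls on the structure of completely 0-simple semigroups, on a subdirect decomposition theorem for regular semigroups, on Kublanovsky's lemma on separating regular elements \cite[Lemma 3.2]{Hall}, and on Mashevitzky's result that words covered by cycles are regular \cite{Mash}.

The proof below invokes none of these results. It has two main steps. To obtain \eqref{e2}, we study a single set, the set of all divisors of $xyx$ in the variety. If \eqref{e2} fails, then knowing which of $x^2$, $y^2$ lie in this set nearly determines it, and a forbidden semigroup can be read off (Lemma~\ref{l4}). To obtain \eqref{e3}, we show that no principal right ideal contains a two-element left zero semigroup (Lemma~\ref{l5}). Identity \eqref{e3} then follows by a calculation of a few lines.

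Several ingredients are not new, although we prove all that we use. From \cite{Kub} come the order in which the three identities are established, the criterion in Lemma~\ref{l2} (Lemma 9 there), the substitutions applied to divisors of $xyx$ (they occur in the proof of Lemma 10 there), and the use of the first two letters of a word for $F_\lambda$ and $W_\lambda$ (Lemmas 6 and 7 there). Recognizing a finite semigroup in a variety by a stable set of words is an established method for monoid varieties; see O.~Sapir \cite{Sapir}. The observation on divisors of an idempotent in Lemma~\ref{l5} belongs to the theory of semilattice decompositions; compare Putcha \cite{Putcha}. Lemma~\ref{l1} is standard, and the final calculation is modelled on the classical fact that idempotents are central in an inverse union of groups \cite{CP}. Our proof of sufficiency does not use $D$. The redundancy of $D$ was noticed by Bakulin \cite{Bakulin}, who studied the identities of the semigroups 1--13.

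\section{Notation and terminology}

Throughout, $V$ is a semigroup variety, and $u\approx v$ means that the identity $u=v$ holds in $V$. Words are nonempty unless we say otherwise, and a \emph{subword} is a block of consecutive letters. The \emph{head} of a word consists of its first two letters; a one-letter word is its own head.

Whenever $V$ is assumed to satisfy \eqref{e1}, we take $n$ as small as possible. Then $n$ is the period of the one-generated free semigroup of $V$. Identifying all letters, we see that
\begin{equation}\label{e4}
\text{if $u\approx v$, then the lengths of $u$ and $v$ are congruent modulo $n$.}
\end{equation}

For elements of a semigroup $S$ we write $s\mid t$, and call $s$ a \emph{divisor} of $t$, if $t\in S^1sS^1$. For words over $\{x,y\}$, divisibility refers to the free semigroup of $V$ on $x,y$. Thus $u\mid v$ means that $v\approx puq$ for some possibly empty words $p,q$. This relation is transitive and is preserved by substitutions. If $V$ satisfies \eqref{e1}, every word in which $x$ and $y$ alternate divides both $(xy)^2$ and $(yx)^2$.

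A set $L$ of words over an alphabet $X$ is \emph{stable} if, for all words $u\approx v$ over $X$, the condition $u\in L$ implies $v\in L$. The set of divisors of any word is stable and closed under taking subwords.

Let $T$ be a semigroup generated by $X$. To prove that $T\in V$, it suffices to show that any two words $u\approx v$ over $X$ represent the same element of $T$, since $T$ is then a homomorphic image of the free semigroup of $V$ on $X$.

For a semigroup $T$ presented with a zero, let $\Omega(T)$ be the set of words in its generators that represent nonzero elements. These sets are as follows, with $i$ ranging over the positive integers.
\[
\begin{array}{c|l}
T & \Omega(T)\text{ consists of the subwords of}\\ \hline
A & x^iyx^i\\
B & xyx,\ yxy\\
C_\lambda & x^iyx\\
C_\rho & xyx^i\\
D & xy^ix\\
K_m & xy^{im+1}x\\
W_\lambda & \text{the words in which $a$ alternates with letters from $\{x,y\}$}
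\end{array}
\]
Indeed, each listed set is closed under taking subwords, contains no word that a defining relation equates to $0$, and is preserved by the other defining relations. Every word outside it is reduced to $0$ by the relations.

Two words are equal in $F_\lambda$ if and only if they have the same head, because the relations say precisely that a letter preceded by two others may be deleted.

Two words of $\Omega(W_\lambda)$ are equal in $W_\lambda$ if and only if they have the same head and their lengths have the same parity. Indeed, the relations preserve these data. Conversely, the last two relations turn every letter from $\{x,y\}$ into the first such letter of the word, and the four relations before them then shorten any word of length at least $4$ to length $2$ or $3$.

\section{Auxiliary statements}

\begin{lemma}\label{l1}
Let a semigroup $S$ satisfy \eqref{e1}, and let $s\in S$, $t\in S^1$. If $st\mid s$, then $s\in stS^1$.
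\end{lemma}
\begin{proof}
If $s=pstq$ with $p,q\in S^1$, then $s=p^2s(tq)^2$, and so $s=s(tq)^n$ by \eqref{e1}.
\end{proof}

\begin{lemma}\label{l2}
Let $V$ satisfy \eqref{e1} but not \eqref{e2}. Then neither $(xy)^2$ nor $(yx)^2$ divides $xyx$. Moreover, none of the identities $y=y^k$, $xy=xy^k$, $yx=y^kx$ with $k>1$ holds in $V$.
\end{lemma}
\begin{proof}
The words $(xy)^2$ and $(yx)^2$ divide each other. If $(xy)^2\mid xyx$, then Lemma~\ref{l1} with $s=xyx$, $t=y$ gives $xyx\approx(xy)^2w$ for a possibly empty word $w$. Hence $(xy)^nxyx\approx xyx$ by \eqref{e1}, which is \eqref{e2}.

The identity $y=y^k$ implies $xy=xy^k$, which the substitution $y\mapsto yx$ turns into $xyx=(xy)^kx$. The substitution $y\mapsto xy$ turns $yx=y^kx$ into the same identity. For $k>1$ this identity gives $(xy)^2\mid xyx$.
\end{proof}

\begin{lemma}\label{l3}
Let $V$ satisfy \eqref{e1} but not \eqref{e2}, and let $T$ be one of $A$, $B$, $C_\lambda$, $C_\rho$, $K_n$. If $\Omega(T)$ is stable, then $T\in V$.
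\end{lemma}
\begin{proof}
Let $u\approx v$ be words over $\{x,y\}$. We must show that $u=v$ in $T$. By stability, for all possibly empty words $p,q$, the words $puq$ and $pvq$ are both zero or both nonzero in $T$. In particular, we may assume that $u,v\in\Omega(T)$.
\begin{enumerate}
\item $T=B$. The nonzero elements $x$, $y$, $xy$, $yx$, $xyx$ are distinguished by the letters that annihilate them on the left and on the right. So $u=v$ in $B$.

\item $T=C_\lambda$ (the case of $C_\rho$ is dual). The nonzero elements are $x$, $x^2$, $y$, $yx$. Right multiplication by $y$ annihilates only the last two. Left multiplication by $y$ annihilates $x^2$ but not $x$, and right multiplication by $x$ annihilates $yx$ but not $y$. So $u=v$ in $C_\lambda$.

\item $T=A$. The nonzero elements are $x$, $y$, $xy$, and $y$ annihilates only the last two. So if $u\ne v$ in $A$, one of these words is the letter $y$ and the other is longer. Then $y\approx y^k$ with $k>1$, contrary to Lemma~\ref{l2}.

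\item $T=K_n$. A word $w\in\Omega(K_n)$ has one of the five forms
\[
x,\quad y^k,\quad xy^k,\quad y^kx,\quad xy^kx\qquad(k\ge1).
\]
These forms are distinguished by which of $yw$, $wy$, $ywy$ are zero, so $u$ and $v$ have the same form. All nonzero words of the last form equal $xyx$ in $K_n$. For the three middle forms, the exponents in $u$ and $v$ are congruent modulo $n$ by \eqref{e4}, and by Lemma~\ref{l2} they are both equal to $1$ or both greater than $1$. Since $y^2=y^{n+2}$ in $K_n$, we get $u=v$ in $K_n$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{l4}
If $V$ satisfies \eqref{e1} but not \eqref{e2}, then $V$ contains one of $A$, $B$, $C_\lambda$, $C_\rho$, $K_n$.
\end{lemma}
\begin{proof}
Let $E$ be the set of words $w$ over $\{x,y\}$ with $w\approx xyx$, and let $\Phi$ be the set of their subwords. Thus $\Phi$ is the set of divisors of $xyx$, and it is stable. By Lemma~\ref{l2} it contains neither $(xy)^2$ nor $(yx)^2$. We use two rules.
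\begin{itemize}
\item[(a)] \emph{If $uvu\in\Phi$ and $w(x,y)\in\Phi$, then $w(u,v)\in\Phi$.} Indeed, $w(x,y)\mid xyx$ gives $w(u,v)\mid uvu$ by substitution, and $uvu\mid xyx$.

\item[(b)] \emph{If a word of $E$ begins with the square of a letter $t$, then $t^nxyx\approx xyx$; if it ends with $t^2$, then $xyxt^n\approx xyx$.} This follows from \eqref{e1}. In particular, no word of $E$ begins or ends with $y^2$, since otherwise $yxyx$ or $xyxy$ would lie in $\Phi$.
\end{itemize}
By Lemma~\ref{l3}, it suffices to show that $\Omega(T)$ is stable for one of the five semigroups $T$. There are four cases.
\begin{enumerate}
\item $x^2\notin\Phi$, $y^2\notin\Phi$. Then $\Phi$ consists of alternating words of length at most $3$. Interchanging $x$ and $y$, we see that the same holds for the set of divisors of $yxy$. The union of these two stable sets is $\Omega(B)$.

\item $x^2\in\Phi$, $y^2\notin\Phi$. By (a) with $w=x^2$, no word $yvy$ lies in $\Phi$. So $y$ occurs at most once in each word of $E$, and a word of $E$ containing $x^2$ must begin or end with $x^2$. Up to left-right duality, we may assume that some word of $E$ begins with $x^2$. By (b), $x^{in+1}yx\in E$ for all $i$. If no word of $E$ ends with $x^2$, then $\Phi=\Omega(C_\lambda)$. Otherwise (b) gives $x^{in+1}yx^{in+1}\in E$ for all $i$, and $\Phi=\Omega(A)$.

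\item $x^2\notin\Phi$, $y^2\in\Phi$. By (a) with $w=y^2$, we have $yxy\notin\Phi$. So $x$ can occur in a word of $E$ only as the first or the last letter. If $xy^kx\in E$, then $k\equiv1\pmod n$ by \eqref{e4}. Hence $\Phi\subseteq\Omega(K_n)$. Some word of $E$ contains $y^2$, and by (b) it has the form $xy^kx$ with $k\ge2$. By \eqref{e1}, $E$ then contains $xy^{in+1}x$ for all $i$. Thus $\Phi=\Omega(K_n)$.

\item $x^2\in\Phi$, $y^2\in\Phi$. We show that this is impossible. By (a),
\begin{equation}\label{e5}
uvu\in\Phi\quad\text{implies}\quad u^2,v^2\in\Phi.
\end{equation}
Hence neither $x\cdot xy\cdot x$ nor $x\cdot yx\cdot x$ lies in $\Phi$, and by (b) no word of $E$ begins or ends with $x^2$. Since some word of $E$ contains $x^2$, we have $yx^ky\in\Phi$ for some $k\ge2$. Rule (a) with $u=y$, $v=x^k$, $w=yx^ky$ gives $x^ky^kx^k\in\Phi$. This word contains $x\cdot xy^k\cdot x$, so $(xy^k)^2\in\Phi$ by \eqref{e5}. The last word contains $xy\cdot y^{k-1}\cdot xy$, so $(xy)^2\in\Phi$ by \eqref{e5}, a contradiction.\qedhere
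\end{enumerate}
\end{proof}

\begin{lemma}\label{l5}
Let $V$ satisfy \eqref{e1} and contain none of $F_\lambda$, $W_\lambda$, $L_2^1$. Let $S\in V$ and $b\in S$. If $e,f\in bS$ are idempotents with $ef=e$ and $fe=f$, then $e=f$.
\end{lemma}
\begin{proof}
Write $e=bs$, $f=bt$, and suppose that $e\ne f$. There are two cases.
\begin{enumerate}
\item \emph{$x^2$ does not divide $(xy)^2$.} We show that $W_\lambda\in V$.

By symmetry $y^2$ does not divide $(yx)^2$, and so it does not divide $(xy)^2$. Hence the divisors of $(xy)^2$ are exactly the words in which $x$ and $y$ alternate. The set $\Omega(W_\lambda)$ is the preimage of this stable set under the substitution $(a,x,y)\mapsto(x,y,y)$, so it is stable too.

It remains to show that words $u\approx v$ from $\Omega(W_\lambda)$ are equal in $W_\lambda$. Apply stability to $au\approx av$ and to $ua\approx va$. We find that both or neither of $u,v$ begin with $a$, and that both or neither end with $a$. So their lengths have the same parity. If one of them is a letter, so is the other, since $x\approx x^k$ with $k>1$ would give $x^2\mid(xy)^2$.

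Now multiply both words on the left by $a$ if they do not begin with $a$, and on the right by $x$ if they end with $a$. We obtain an identity of $V$ whose sides are products of the blocks $ax$ and $ay$. Under the evaluation $(a,x,y)\mapsto(b,s,t)$, such a product takes the value $e$ if its first block is $ax$, and $f$ if its first block is $ay$. As $e\ne f$, the two sides have the same first block. Hence $u$ and $v$ have the same head, and they are equal in $W_\lambda$. Thus $W_\lambda\in V$, a contradiction.

\item \emph{$x^2$ divides $(xy)^2$.} We show that $L_2^1\in V$.

First, the divisors of $e$ in $S$ are closed under multiplication. Indeed, let $r$ and $r'$ divide $e$. As $e=e^3$, we can write $e=prq=p'r'q'$ with $p,q,p',q'\in S$. Put $c=r'q'pr$ and $d=qp'$. Then $e=e^5=p'(cd)^2r'q'$, and therefore
\[
rr'\mid c^2\mid(cd)^2\mid e.
\]

Next, since $F_\lambda\notin V$, there are words $u\approx v$ over $\{x,y\}$ with different heads. If their first letters differ, multiply both on the left by $x$. If both begin with $y$, interchange $x$ and $y$. So we may assume that both begin with $x$. If one of them is $x$ itself, multiply both on the right by the letter that is not the second letter of the other. We arrive at an identity
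\[
xyP\approx x^2Q,
\]
where $P,Q$ are possibly empty words over $\{x,y\}$.

Evaluating it at $x=b$, $y=s$ gives $eP(b,s)=b^2Q(b,s)$. The left side divides $e$, being a product of the divisors $b$ and $s$. By Lemma~\ref{l1}, $e\in b^2S^1$. The same argument gives $f\in b^2S^1$. By \eqref{e1}, the idempotent $g=b^{2n}$ therefore satisfies $ge=e$ and $gf=f$.

It follows that $\{eg,fg\}$ is a left zero semigroup on which $g$ acts as a two-sided identity. Its two elements are distinct, because $eg\cdot e=e$ and $fg\cdot e=f$. Neither equals $g$, because a two-element left zero semigroup has no identity. Thus $\{g,eg,fg\}\cong L_2^1$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

The dual of Lemma~\ref{l5} holds with $F_\rho$, $W_\rho$, $R_2^1$ in place of $F_\lambda$, $W_\lambda$, $L_2^1$.

\section{The proof of the main result}

\begin{theorem}
The Rees--Sushkevich varieties are exactly the semigroup varieties that contain no semigroup from the list 1--13.
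\end{theorem}
\begin{proof}
Each of \eqref{e1}, \eqref{e2}, \eqref{e3} is equivalent to its own mirror image, so left-right duality is available.

\textbf{Necessity.} We check that, for every $n$, each semigroup of the list violates one of the three identities. In $N_3$ we have $x^2\ne0=x^{n+2}$. In $A$, $B$, $C_\lambda$, $C_\rho$, $D$ and $K_m$, the table in Section 2 shows that $xyx\ne0$ and $(xy)^2=0$, so \eqref{e2} fails. Identity \eqref{e3} fails in the following three semigroups, and hence in their duals.
\[
\begin{array}{c|c|c|c}
 & \text{values of }(x,h,y,z) & \text{left side} & \text{right side}\\ \hline
F_\lambda & (x,x,y,x) & x^2 & xy\\
W_\lambda & (a,x,y,ax) & ax & ay\\
L_2^1 & (a,x,y,a) & x & y
\end{array}
\]

\textbf{Sufficiency.} Let $V$ contain no semigroup of the list. Since $N_3\notin V$, we have $x^i\approx x^j$ for two powers that differ in $N_3$, say with $i<j$. Then $i\le2$, so $V$ satisfies \eqref{e1} for some $n$. Take the least such $n$. By Lemma~\ref{l4}, $V$ satisfies \eqref{e2}.

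To prove \eqref{e3}, let $S\in V$ and $x,y,z,h\in S$. Put
\[
p=xyz,\qquad q=xhz,\qquad g=q^{2n}.
\]
These elements lie in $xS\cap Sz$, and $g$ is idempotent. By \eqref{e2},
\begin{equation}\label{e6}
rs=r^{n+1}s\qquad\text{for all }r,s\in xS.
\end{equation}
In particular $qp=q^{n+1}p$, whence $q^np=gp$. Dually, $pq^n=pg$. So we have to prove that $gp=pg$.

Let $r=pg$. Then $r=rg=r^{n+1}g=r^{n+1}$ by \eqref{e6}. Hence $e=r^n$ is an idempotent with $er=r$ and $eg=e$. The element $f=ge$ satisfies $f^2=f$, $ef=e$ and $fe=f$, and both $e$ and $f$ lie in $xS$. By Lemma~\ref{l5}, $e=ge$. Multiplying on the right by $r$, we get $r=gr$, that is,
\[
pg=gpg.
\]
The dual argument, with $Sz$ in place of $xS$, gives $gp=gpg$. Therefore $gp=pg$, and \eqref{e3} holds in $V$.
\end{proof}

\end{document}
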